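\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Multipolar inverse-square potentials with critical masses]{On Schr\"odinger operators with multipolar inverse-square potentials and critical masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

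\begin{abstract}
\noindent For $N\geq4$, we characterize the finite or countable families of masses whose poles can be placed in $\R^N$ so that the Schr\"odinger operator with the corresponding inverse-square potential is nonnegative. Every mass, and also the total mass, may equal the Hardy constant. As a consequence, the optimal coercivity constant is achieved by a configuration of poles. For $N=3$ the same condition is necessary and sufficient outside an explicit class of integer multiples of the Hardy constant. Within that class it is not sufficient, because of an obstruction coming from Lagrange interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{intro}

We study the sign of the Schr\"odinger operators
\begin{equation}\label{eq:op}
-\D-V,\qquad V(x)=\sum_{i\in I}\frac{\lambda_i}{|x-a_i|^2},\qquad x\in\R^N,\quad N\geq3,
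\end{equation}
where $I$ is a nonempty finite or countable set and the \emph{masses} $\lambda_i$ are nonzero real numbers. A \emph{configuration} is a family $(a_i)_{i\in I}$ of distinct points, the \emph{poles}, with no accumulation point in $\R^N$ and with
$$
\sum_{i\in I}\frac{|\lambda_i|}{1+|a_i|^2}<\infty .
$$
This says that the series in \eqref{eq:op} converges absolutely in $L^1_{\rm loc}(\R^N)$. For real-valued $u\in\Cc(\R^N)$ we put
$$
Q_V(u):=\int_{\R^N}\big(|\n u|^2-Vu^2\big)\,dx,\qquad
\mu(V):=\inf_{u\in\Cc(\R^N)\setminus\{0\}}\frac{Q_V(u)}{\int_{\R^N}|\n u|^2\,dx}.
$$
The form $Q_V$ is \emph{positive semidefinite} if $\mu(V)\geq0$, and \emph{positive definite} if $\mu(V)>0$. The critical value of the masses is the best constant in Hardy's inequality
\begin{equation}\label{eq:hardy}
H\int_{\R^N}\frac{u^2}{|x|^2}\,dx\leq\int_{\R^N}|\n u|^2\,dx,\qquad H:=\frac{(N-2)^2}4 .
\end{equation}

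For finitely many poles, Felli and Terracini \cite[Proposition 1.2]{FT} showed that $Q_V$ is positive definite for all configurations if $\sum_i\lambda_i^+<H$, and that this fails if $\sum_i\lambda_i^+>H$. Felli, Marchini, and Terracini \cite[Theorem 1.1]{FMT} then proved that $Q_V$ is positive definite for \emph{some} configuration if and only if
\begin{equation}\label{eq:strict}
\lambda_i<H\quad\text{for all }i\qquad\text{and}\qquad\sum_{i\in I}\lambda_i<H .
\end{equation}
Their proof rests on a localization of binding theorem, of the kind obtained for less singular potentials by Simon \cite{Simon} and Pinchover \cite{Pin}. Anisotropic singularities are treated in \cite{FMT2}. The fractional counterpart of \eqref{eq:strict} is proved in \cite{FMO}, and it is shown in \cite{MMO} that the fractional form always takes negative values if one of the inequalities is strictly reversed.

These results leave out the cases of equality in \eqref{eq:strict}. Those cases cannot be reached by a limiting argument, since the configurations may degenerate as the masses approach the threshold. Several poles of mass $H$ are allowed by Bosi, Dolbeault, and Esteban \cite{BDE}, at the price of an $L^2$ term in the inequality. The sharp multipolar Hardy inequalities of \cite{CZ,Caz,DFP,JST} concern other, nonnegative, weights, which contain interaction terms between the poles. Infinitely many poles with equal masses, in prescribed positions, appear in \cite[Section 3]{FMT} for truncated potentials and in \cite{CM} on cylinders. We know of no earlier characterization of the admissible masses that covers either the cases of equality or general infinite families.

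The present paper deals with both. We define the \emph{total mass} by
$$
\Lambda:=\sum_{i\in I}\lambda_i\in(-\infty,+\infty]\quad\text{if }\sum_{i\in I}\lambda_i^-<\infty,
\qquad \Lambda:=-\infty\quad\text{if }\sum_{i\in I}\lambda_i^-=\infty .
$$
The second convention applies also when $\sum_i\lambda_i^+=\infty$. We call the masses \emph{resonant} if $I$ is finite and has at least two elements, and
$$
\lambda_i\in H\Z,\qquad \lambda_i\leq H\quad\text{for all }i,\qquad \Lambda=H .
$$
Thus a resonant family consists of $m\geq2$ masses equal to $H$ and of negative integer multiples of $H$ adding up to $-(m-1)H$. The simplest one is $(H,H,-H)$.

\begin{Theorem}\label{t:main}
Assume either that $N\geq4$, or that $N=3$ and the masses are not resonant. Then there exists a configuration for which $Q_V$ is positive semidefinite if and only if
\begin{equation}\label{eq:cond}
\lambda_i\leq\frac{(N-2)^2}4\quad\text{for all }i\in I\qquad\text{and}\qquad\Lambda\leq\frac{(N-2)^2}4 .
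\end{equation}
Under \eqref{eq:cond} the poles can be taken on a line. If $I$ is finite and has at least two elements, they can moreover be chosen so that, for some $c>0$,
\begin{equation}\label{eq:rem}
Q_V(u)\geq c\int_{\R^N}\frac{u^2}{(1+|x|)^4}\,dx\quad\text{for all }u\in\Cc(\R^N).
\end{equation}
\end{Theorem}

So any number of poles can be critical, together with the singularity at infinity, while the operator still admits a positive remainder term. The restriction in dimension three cannot be removed.

\begin{Theorem}\label{t:three}
Let $N=3$ and let the masses be resonant. If the poles with positive mass lie in a plane, then $Q_V(u)<0$ for some $u\in\Cc(\R^3)$, wherever the other poles are. In particular, if at most three masses are positive, then no configuration makes $Q_V$ positive semidefinite, although \eqref{eq:cond} holds.
\end{Theorem}

For example, the masses $(H,H,-H)$ admit a nonnegative operator if and only if $N\geq4$. On the other hand, $(H,H,-H/2,-H/2)$ and $(H,H,-3H/2,H/2)$ admit one for every $N\geq3$.

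The two theorems give a complete answer for $N\geq4$. For $N=3$ they give a complete answer among coplanar configurations: one with $Q_V\geq0$ exists if and only if \eqref{eq:cond} holds and the masses are not resonant. One case is \emph{not} decided here, namely $N=3$ with resonant masses and at least four positive poles not lying in a plane. For a given number $k$ of poles it involves finitely many families of masses, and none if $k\leq4$; see Remark \ref{r:open}.

By homogeneity, we also obtain the best coercivity constant allowed by arbitrary masses.

\begin{Corollary}\label{c:best}
Let $N\geq3$ and $M:=\sup\big(\{0,\Lambda\}\cup\{\lambda_i:i\in I\}\big)$. Then the supremum of $\mu(V)$ over all configurations equals
$$
1-\frac{4M}{(N-2)^2}.
$$
In particular, a configuration with $Q_V$ positive definite exists if and only if $M<H$.

If $M<\infty$, the supremum is achieved by a collinear configuration, unless $N=3$, $M>0$, and the masses $H\lambda_i/M$ are resonant. In this exceptional case it is not achieved by any configuration whose positive poles lie in a plane.
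\end{Corollary}

For finite $I$, the condition $M<H$ is \eqref{eq:strict}, so the corollary contains \cite[Theorem 1.1]{FMT}; that theorem is not used in our proofs. Conversely, for finite $I$ the value of the supremum follows from \cite{FMT} by scaling the masses. What is new is the attainment, its failure in dimension three, and the case of infinitely many poles.

We keep from \cite{FMT} the idea of adding poles one at a time at large distances. The construction there needs coercivity in the Dirichlet norm, which is lost as soon as one mass equals $H$. We work with weighted $L^2$ remainders instead, and prove an Insertion Lemma that replaces one pole by a small cluster with the same total mass. This reduces the critical cases to two model potentials. The first has two poles and is known. The second is the following one, and it is the only place where $N\geq4$ is needed.

\begin{Proposition}{\bf [\,Three-pole inequality\,]}\label{p:three}
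Let $N\geq4$ and $|e|=1$. There exists $c>0$ such that, for all $u\in\Cc(\R^N)$,
$$
\int_{\R^N}|\n u|^2dx\geq H\int_{\R^N}\Big(\frac1{|x-e|^2}+\frac1{|x+e|^2}-\frac1{|x|^2}\Big)u^2dx+c\int_{\R^N}\frac{u^2}{|x|^2(1+|x|)^2}\,dx .
$$
\end{Proposition}

The paper is organized as follows. Section \ref{s:models} contains the inequalities with two and three poles. The Insertion Lemma is proved in Section \ref{s:ins} and applied in Section \ref{s:sub} to families with total mass below $H$. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorem \ref{t:three} in Section \ref{s:res}, and Corollary \ref{c:best} in Section \ref{s:best}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\alpha:=(N-2)/2$, so that $H=\alpha^2$, and $t^\pm:=\max\{\pm t,0\}$.
\item[-] $e$ is a fixed unit vector and $B(a,r)$ is the open ball with center $a$ and radius $r$.
\item[-] $X_a(x):=(x-a)/|x-a|^2$ and $\omega(x):=|x|^{-2}(1+|x|)^{-2}$.
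\item[-] Integrals with no specified domain are over $\R^N$.
\item[-] For measurable $w\geq0$, we write $Q_V\geq w$ if $Q_V(u)\geq\int wu^2$ for all $u\in\Cc(\R^N)$.
\end{itemize}

\section{Hardy inequalities with two and three poles}\label{s:models}

We use the classical ground state representation. Let $F\subset\R^N$ be finite and let $L$ be smooth in $\R^N\setminus F$. For $\varphi=\exp(-\alpha L)$ and $u=\varphi v\in\Cc(\R^N\setminus F)$, an integration by parts gives
\begin{equation}\label{eq:gsr}
\int|\n u|^2=\int\big(\alpha\D L-H|\n L|^2\big)u^2+\int\varphi^2|\n v|^2 .
\end{equation}
The space $\Cc(\R^N\setminus F)$ is dense in $\Cc(\R^N)$ for the Dirichlet norm. By \eqref{eq:hardy}, it therefore suffices to prove the inequalities of this section for $u$ vanishing near the poles. We shall also need the identities
\begin{equation}\label{eq:X}
\n\log|x-a|=X_a,\qquad \D\log|x-a|=2\alpha|X_a|^2,\qquad |X_a-X_b|^2=\frac{|a-b|^2}{|x-a|^2|x-b|^2}.
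\end{equation}

The next lemma is known. Part $(ii)$ is the geometric mean construction used in \cite{BDE,DFP}; see \cite[Theorem 1.1]{JST} for arbitrary weights.

\begin{Lemma}\label{l:two}
Let $V(x)=\Lambda_1|x|^{-2}+\Lambda_2|x-e|^{-2}$.
\begin{itemize}
\item[$(i)$] If $\Lambda_1<H$, $\Lambda_2\leq H$, and $\Lambda_1+\Lambda_2<H$, then $Q_V\geq\gamma|x|^{-2}$ with $\gamma=H-\Lambda_1-\Lambda_2^+>0$.
\item[$(ii)$] If $\Lambda_1,\Lambda_2>0$ and $\Lambda_1+\Lambda_2=H$, then $Q_V\geq\dfrac{\Lambda_1\Lambda_2}{H\,|x|^2|x-e|^2}$.
\end{itemize}
\end{Lemma}

\begin{pf}
For $(i)$, add the Hardy inequalities centered at $e$ and at $0$, with weights $\Lambda_2^+/H$ and $1-\Lambda_2^+/H$. For $(ii)$, let $t_j=\Lambda_j/H$ and $L=t_1\log|x|+t_2\log|x-e|$. Since $t_1+t_2=1$, we get from \eqref{eq:X}
$$
\alpha\D L-H|\n L|^2=H\big(t_1|X_0|^2+t_2|X_e|^2+t_1t_2|X_0-X_e|^2\big),
$$
and \eqref{eq:gsr} applies.
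\end{pf}

\begin{pfn}{Proposition \ref{p:three}}
Write $r=|x|$ and $r_\pm=|x\mp e|$, and take
$$
L=\log r_++\log r_--\tfrac12\log(1+r^2).
$$
Then $\n L=X_e+X_{-e}-Y$, where
$$
Y=\frac{x}{1+r^2},\qquad \operatorname{div}Y=\frac{2\alpha}{1+r^2}+\frac2{(1+r^2)^2}.
$$
From $x\cdot X_{\pm e}=\frac12+\frac{r^2-1}{2r_\pm^2}$ and $r_+^2+r_-^2=2(1+r^2)$ we obtain
$$
2Y\cdot(X_e+X_{-e})=\frac2{1+r^2}+\frac{2(r^2-1)}{r_+^2r_-^2}.
$$
Hence, by \eqref{eq:X},
\begin{align*}
\frac{\alpha\D L-H|\n L|^2}{H}
&=|X_e-X_{-e}|^2-\frac{\operatorname{div}Y}{\alpha}+2Y\cdot(X_e+X_{-e})-|Y|^2\\
&=\frac{4+2(r^2-1)}{r_+^2r_-^2}-\frac{r^2+2/\alpha}{(1+r^2)^2}\\
&=\frac1{r_+^2}+\frac1{r_-^2}-\frac1{r^2}+\frac{1+\frac{2(N-4)}{N-2}\,r^2}{r^2(1+r^2)^2}.
\end{align*}
Let $V=H(r_+^{-2}+r_-^{-2}-r^{-2})$. Since $N\geq4$, formula \eqref{eq:gsr} yields
\begin{equation}\label{eq:3p}
Q_V(u)\geq\int\varphi^2|\n v|^2+H\int\frac{u^2}{r^2(1+r^2)^2},\qquad u=\varphi v .
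\end{equation}

It remains to show that $Q_V(u)$ controls $\int_{r>2}r^{-4}u^2$. For $|\sigma|=1$, $\rho>2$, and $2<s<3$, the Cauchy--Schwarz inequality gives
$$
v^2(\rho\sigma)\leq2v^2(s\sigma)+2\,|\log(\rho/s)|\int_2^\infty t\,|\n v(t\sigma)|^2\,dt .
$$
Multiplying by $\rho^{-3}$ and integrating in $\rho$, $s$, and $\sigma$, we find
$$
\int_{r>2}r^{-N-2}v^2\,dx\leq C\int_{2<r<3}v^2\,dx+C\int_{r>2}r^{2-N}|\n v|^2\,dx .
$$
For $r\geq2$, the function $\varphi^2$ lies between two positive multiples of $r^{2-N}$. Thus the last inequality and \eqref{eq:3p} give $\int_{r>2}r^{-4}u^2\leq C'Q_V(u)$. Together with \eqref{eq:3p}, this proves the proposition.
\end{pfn}

\section{The Insertion Lemma}\label{s:ins}

A \emph{cluster} is a potential $U=\sum_i\lambda_i|x-a_i|^{-2}$ of the form \eqref{eq:op} which has only finitely many positive masses and satisfies
$$
\sum_i|\lambda_i|(1+|a_i|^2)<\infty .
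$$
We also allow the empty cluster $U=0$. The total mass and the \emph{moment} of $U$ are
$$
\Lambda_U=\sum_i\lambda_i,\qquad D_U=\sum_i\lambda_ia_i .
$$
We say that $U$ is \emph{stable} if
$$
\Lambda_U<H\qquad\text{and}\qquad Q_U\geq\frac{c}{1+|x|^2}\quad\text{for some }c>0 .
$$
A stable cluster may contain poles of mass $H$. Stability is preserved by translations of the poles and by the dilations
$$
U_\e(x):=\e^{-2}U(x/\e)=\sum_i\frac{\lambda_i}{|x-\e a_i|^2},\qquad \e>0 .
$$
If $\Lambda_U\neq0$, translating the poles by $-D_U/\Lambda_U$ makes the moment vanish.

\begin{Lemma}\label{l:far}
For every cluster $U$ there exist $C,R_0>0$ such that
$$
U(x)\leq\frac{\Lambda_U}{|x|^2}+\frac{2|D_U|}{|x|^3}+\frac C{|x|^4}\quad\text{for }|x|\geq R_0 .
$$
\end{Lemma}

\begin{pf}
We have the identity
$$
\frac1{|x-a|^2}=\frac1{|x|^2}+\frac{2a\cdot x-|a|^2}{|x|^4}+\frac{(2a\cdot x-|a|^2)^2}{|x|^4|x-a|^2}.
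$$
Take $a=a_i$, multiply by $\lambda_i$, and sum over $i$. The last term can be discarded when $\lambda_i<0$. For each of the finitely many $i$ with $\lambda_i>0$, it is $O(|x|^{-4})$ at infinity.
\end{pf}

The proof of the next lemma uses the IMS localization formula (see \cite[Theorem 3.2]{CFKS}, and \cite{BDE} for its use with several poles) with a logarithmic cut-off.

\begin{Lemma}{\bf [\,Insertion of a cluster\,]}\label{l:ins}
Let $U$ be a stable cluster and let $Z$ be a cluster with no pole at the origin. Suppose that
$$
Q_{\Lambda_U|x|^{-2}+Z}\geq w
$$
and that, for some $c_0>0$, one of the following holds:
$$
(a)\quad w\geq c_0|x|^{-2};\qquad\qquad (b)\quad w\geq c_0\,\omega\ \text{ and }\ D_U=0 .
$$
Then there exists $c>0$ such that, for all sufficiently small $\e>0$,
\begin{equation}\label{eq:ins}
Q_{U_\e+Z}\geq\widetilde w,\qquad\text{where}\quad
\widetilde w:=\begin{cases}c&\text{in }B(0,1/2),\\ w/2&\text{in }\R^N\setminus B(0,1/2).\end{cases}
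\end{equation}
\end{Lemma}

\begin{pf}
By stability and scaling, there exists $c_1>0$ such that
\begin{equation}\label{eq:scaled}
Q_{U_\e}\geq h_\e:=\frac{c_1}{\e^2+|x|^2}\quad\text{for all }\e>0 .
\end{equation}
Let $C,R_0$ be as in Lemma \ref{l:far}. Let $R\geq\max\{R_0,2\}$ and $\e\leq1/(2R^2)$. For $|x|\geq R\e$ we have
$$
U_\e-\frac{\Lambda_U}{|x|^2}\leq\frac{2\e|D_U|}{|x|^3}+\frac{C\e^2}{|x|^4}\leq\Big(\frac{2|D_U|}R+\frac C{R^2}\Big)\frac1{|x|^2}.
$$
If $D_U=0$, we also have
$$
U_\e-\frac{\Lambda_U}{|x|^2}\leq\frac{C\e^2}{|x|^4}=C\Big(\frac\e{|x|}+\e\Big)^2\omega\leq\frac{4C}{R^2}\,\omega .
$$
In either of the cases $(a)$ and $(b)$, we can therefore fix $R$, independently of $\e$, so large that
\begin{equation}\label{eq:outer}
U_\e\leq\frac{\Lambda_U}{|x|^2}+\frac w4\quad\text{for }|x|\geq R\e,
\qquad\text{and}\qquad
\frac4{\log^2R}\leq\min\Big\{\frac{c_0}{16},\frac{c_1}8\Big\}.
\end{equation}
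The function $Z$ is bounded above near the origin, while $h_\e\geq c_1\e^{-2}(1+R^4)^{-1}$ for $|x|\leq R^2\e$. Hence, for all small $\e$,
\begin{equation}\label{eq:inner}
Z\leq h_\e/2\quad\text{for }|x|\leq R^2\e .
\end{equation}

Choose a smooth function $\theta:\R^N\to[0,\pi/2]$ such that
$$
\theta=0\ \text{ for }|x|\leq R\e,\qquad \theta=\frac\pi2\ \text{ for }|x|\geq R^2\e,\qquad |\n\theta|\leq\frac2{|x|\log R}.
$$
On the annulus $R\e\leq|x|\leq R^2\e$ we have $\e\leq|x|\leq1$. There $w\geq c_0/(4|x|^2)$ and $h_\e\geq c_1/(2|x|^2)$. So the second part of \eqref{eq:outer} gives
\begin{equation}\label{eq:theta}
|\n\theta|^2\leq\tfrac14\min\{w,h_\e\}\quad\text{in }\R^N .
\end{equation}

For $u\in\Cc(\R^N)$, let $u_1=u\cos\theta$ and $u_2=u\sin\theta$. Then
$$
Q_{U_\e+Z}(u)=Q_{U_\e+Z}(u_1)+Q_{U_\e+Z}(u_2)-\int|\n\theta|^2(u_1^2+u_2^2).
$$
By \eqref{eq:scaled} and \eqref{eq:inner}, the first term is at least $\frac12\int h_\e u_1^2$. By \eqref{eq:outer} and the assumption on $w$, the second is at least $\frac34\int wu_2^2$. Using \eqref{eq:theta}, we conclude that
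$$
Q_{U_\e+Z}\geq\frac{h_\e}4\cos^2\theta+\frac w2\sin^2\theta .
$$
The right-hand side equals $w/2$ outside $B(0,1/2)$. Inside this ball it is at least $\min\{c_0,c_1\}/8$.
\end{pf}

\begin{remark}\label{r:distinct}
Since $Z$ has no pole at the origin, the poles of $U_\e$ and $Z$ are distinct for all but countably many $\e$. We always choose $\e$ in this way, so that $U_\e+Z$ is again a cluster.
\end{remark}

\section{Clusters with total mass below the Hardy constant}\label{s:sub}

\begin{Lemma}\label{l:add}
Let $U$ be a stable cluster, and let $\lambda\neq0$ satisfy $\lambda\leq H$ and $\Lambda_U+\lambda<H$. Then $U+\lambda|x-te|^{-2}$ is a stable cluster for some arbitrarily large values of $t$.
\end{Lemma}

\begin{pf}
By Lemma \ref{l:two}$(i)$, case $(a)$ of Lemma \ref{l:ins} applies with $Z=\lambda|x-e|^{-2}$ and $w=\gamma|x|^{-2}$. The weight $\widetilde w$ in \eqref{eq:ins} is bounded below by a positive multiple of $(1+|x|^2)^{-1}$. Thus $U_\e+Z$ is stable for arbitrarily small $\e$. Dilating by $t=1/\e$ gives the claim.
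\end{pf}

\begin{Proposition}\label{p:stable}
Consider a summable family of nonzero masses $\lambda_i\leq H$, finitely many of them positive, whose sum is less than $H$. Then it is the family of masses of a stable cluster with poles on the line $\R e$. If the sum is not zero, the cluster can be chosen with zero moment.
\end{Proposition}

\begin{pf}
We first place the negative masses $-\nu_1,-\nu_2,\dots$, if there are any. Let $s_j=\sum_{l\geq j}\nu_l$ and put $-\nu_j$ at the point $s_j^{-1/4}e$. These points are distinct, and they tend to infinity if there are infinitely many of them. Moreover
$$
\sum_j\nu_js_j^{-1/2}\leq2\sum_j\big(s_j^{1/2}-s_{j+1}^{1/2}\big)<\infty .
$$
So we obtain a cluster, which is nonpositive and hence stable by \eqref{eq:hardy}.

We then add the positive masses one at a time by Lemma \ref{l:add}. This is allowed, because the total mass increases at each step and its final value is less than $H$. If that value is not zero, a translation along $\R e$ makes the moment vanish.
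\end{pf}

\section{Nonnegativity of multipolar operators}\label{s:main}

The necessity of \eqref{eq:cond} comes from the scaling argument of \cite[Section 6]{FMT}, which we adapt to infinitely many poles. Recall the number $M$ from Corollary \ref{c:best}.

\begin{Lemma}\label{l:upper}
For every configuration, $\mu(V)\leq1-M/H$.
\end{Lemma}

\begin{pf}
Fix $\phi\in\Cc(\R^N)\setminus\{0\}$ and let $g(y)=\int\phi^2(x)|x-y|^{-2}dx$. The function $g$ is continuous and $0<g(y)\leq C(1+|y|^2)^{-1}$. For $p\in\R^N$ and $t>0$, the function $u_t(x)=t^{-\alpha}\phi((x-p)/t)$ satisfies
$$
\int|\n u_t|^2=\int|\n\phi|^2,\qquad\int Vu_t^2=\sum_{i\in I}\lambda_i\,g\Big(\frac{a_i-p}t\Big).
$$
As $t\to0$, dominated convergence shows that the sum tends to $\lambda_jg(0)$ if $p=a_j$, and to $0$ if $p$ is not a pole.

If $\Lambda>-\infty$, let $t\to\infty$. We apply Fatou's lemma to the positive masses and dominated convergence to the negative ones, and get $\liminf\int Vu_t^2\geq\Lambda g(0)$.

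Therefore $\mu(V)\leq1-Mg(0)/\int|\n\phi|^2$. Since $M\geq0$ and the constant in \eqref{eq:hardy} is sharp, optimizing over $\phi$ proves the lemma.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Condition \eqref{eq:cond} is equivalent to $M\leq H$, so it is necessary by Lemma \ref{l:upper}. From now on we assume \eqref{eq:cond}. All poles will be placed on $\R e$.

\medskip\noindent{\bf Step 1:} infinitely many masses are positive, or $\sum_i\lambda_i^-=\infty$.

\smallskip\noindent
We claim that the masses can be enumerated so that all partial sums are less than $H$. List the positive masses as $p_1,p_2,\dots$, and list the negative ones separately. For every $n$ for which $p_n$ exists,
$$
p_1+\dots+p_n<H+\sum_i\lambda_i^- .
$$
This is clear if the right-hand side is infinite. Otherwise it follows from $\Lambda\leq H$, because $p_{n+1}$ exists and is positive.

Before writing $p_n$, write the next finitely many negative masses, at least one if any remain, so that the partial sum ending with $p_n$ is less than $H$. If the positive masses run out, continue with the remaining negative ones. This gives the required enumeration $\lambda_1,\lambda_2,\dots$.

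Starting from the empty cluster, Lemma \ref{l:add} provides numbers $t_n$ with $t_n\geq t_{n-1}+1$ and $t_n^2\geq2^n|\lambda_n|$ such that each
$$
V_n(x)=\sum_{j=1}^n\frac{\lambda_j}{|x-t_je|^2}
$$
is stable. The points $t_ne$ form a configuration, and $V_n\to V$ in $L^1_{\rm loc}(\R^N)$. Thus $Q_V(u)=\lim_nQ_{V_n}(u)\geq0$ for all $u\in\Cc(\R^N)$.

\medskip
In the remaining steps the masses are summable and finitely many of them are positive. If $\Lambda<H$, Proposition \ref{p:stable} gives the conclusion, including \eqref{eq:rem}. If $I$ has one element, the conclusion is \eqref{eq:hardy}. So we assume that $\Lambda=H$ and that $I$ has at least two elements.

\medskip\noindent{\bf Step 2:} there exists $J\subset I$ with $0<\sum_{i\in J}\lambda_i<H$.

\smallskip\noindent
Let $\Lambda_1=\sum_{i\in J}\lambda_i$ and $\Lambda_2=H-\Lambda_1$, both of which lie in $(0,H)$. By Proposition \ref{p:stable}, the masses indexed by $J$ and by $I\setminus J$ form stable clusters $U^1$ and $U^2$ on $\R e$, each with zero moment.

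The weight $w=\Lambda_1\Lambda_2H^{-1}|x|^{-2}|x-e|^{-2}$ of Lemma \ref{l:two}$(ii)$ is bounded below by positive multiples of both $\omega(x)$ and $\omega(x-e)$. We apply case $(b)$ of Lemma \ref{l:ins} to $U^1$, with $Z=\Lambda_2|x-e|^{-2}$. For some small $\e$, the point $e$ is not a pole of $U^1_\e$ and
$$
Q_{U^1_\e+\Lambda_2|x-e|^{-2}}\geq\widetilde w .
$$
Since $\omega(x-e)$ is bounded in $B(0,1/2)$, the weight $\widetilde w$ is still bounded below by a positive multiple of $\omega(x-e)$. So we can apply case $(b)$ again, now with the origin moved to $e$, to the cluster $U^2$ and with $Z=U^1_\e$. For some small $\delta$, the potential
$$
V(x)=U^1_\e(x)+U^2_\delta(x-e)
$$
has distinct poles and the prescribed masses, and it satisfies \eqref{eq:rem}.

\medskip\noindent{\bf Step 3:} there is no set $J$ as in Step 2.

\smallskip\noindent
We first show that the masses are resonant. Taking for $J$ a single index, we see that every positive mass equals $H$. If there are $m$ of them, then $\sum_i\lambda_i^-=(m-1)H$.

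Suppose that $\lambda_j=-sH$ with $s>0$ not an integer. Then $\lceil s\rceil\leq m-1$. The mass $\lambda_j$ together with $\lceil s\rceil$ positive masses has sum $(\lceil s\rceil-s)H\in(0,H)$, which is excluded. Hence all masses belong to $H\Z$. Being summable, they are finitely many. So they are resonant, and $m\geq2$.

By the assumption of the theorem, we then have $N\geq4$. Set aside two positive masses. The others have sum $-H$, so by Proposition \ref{p:stable} they form a stable cluster $U$ on $\R e$ with $\Lambda_U=-H$ and $D_U=0$. By Proposition \ref{p:three}, case $(b)$ of Lemma \ref{l:ins} applies with
$$
Z(x)=\frac H{|x-e|^2}+\frac H{|x+e|^2}.
$$
For small $\e$, the potential $V=U_\e+Z$ has the prescribed masses and satisfies \eqref{eq:rem}.
\end{pfn}

\section{Resonant masses in dimension three}\label{s:res}

In this section $N=3$, so that $\alpha=1/2$ and $H=1/4$, and the masses are resonant. The numbers $n_i=4\lambda_i$ are integers with $n_i\leq1$ and $\sum_in_i=1$, and at least one of them is negative. Let $I^+=\{i:n_i=1\}$. To each configuration we associate
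\begin{equation}\label{eq:P}
P:=\sum_{j\in I^+}P_j,\qquad P_j:=\prod_{i\neq j}|a_j-a_i|^{-n_i}.
\end{equation}

\begin{Proposition}\label{p:P}
If $Q_V$ is positive semidefinite, then $P<1$.
\end{Proposition}

\begin{pf}
Let $F$ be the set of poles and $\Omega=\R^3\setminus F$. Define
$$
L(x)=\sum_in_i\log|x-a_i|,\qquad G(x)=\exp(-L(x))=\prod_i|x-a_i|^{-n_i}.
$$
By \eqref{eq:X}, $V=\frac14\D L$. Also $\D G=G(|\n L|^2-\D L)$ in $\Omega$. Hence \eqref{eq:gsr}, with $\varphi=\sqrt G$, becomes
\begin{equation}\label{eq:G}
Q_V(\sqrt G\,v)=\int_\Omega G|\n v|^2-\frac14\int_\Omega v^2\,\D G,\qquad v\in\Cc(\Omega).
\end{equation}

\smallskip\noindent{\bf Step 1:} $\D G\in L^1(\Omega)$ and $\int_\Omega\D G=4\pi(P-1)$.

\smallskip\noindent
Near $a_i$, write $\rho=|x-a_i|$ and $G=\rho^{-n_i}g_i$, with $g_i$ smooth and positive.

If $i\in I^+$, then $g_i(a_i)=P_i$. Since $1/\rho$ is harmonic, $\D G=O(\rho^{-2})$. The flux of $\n G$ out of $B(a_i,\rho)$ tends to $-4\pi P_i$ as $\rho\to0$.

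If $n_i<0$, then $\D G=O(\rho^{-1})$ and the flux tends to $0$.

For large $|x|$, since $\sum_in_i=1$, we have $G(x)=|x|^{-1}g(x/|x|^2)$, where
$$
g(y)=\prod_i\big(1-2a_i\cdot y+|a_i|^2|y|^2\big)^{-n_i/2}
$$
is smooth near $0$ and $g(0)=1$. By the formula for the Kelvin transform,
$$
\D G(x)=|x|^{-5}(\D g)(x/|x|^2)=O(|x|^{-5}).
$$
The flux of $\n G$ out of $B(0,R)$ tends to $-4\pi$ as $R\to\infty$. The claim now follows from the divergence theorem.

\medskip\noindent{\bf Step 2:} conclusion.

\smallskip\noindent
Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $\ell\geq1$ put
$$
\chi_\ell(x)=\zeta\Big(\frac{\log|x|}\ell\Big)\prod_i\zeta\Big(-\frac{\log|x-a_i|}\ell\Big).
$$
Then $\chi_\ell\in\Cc(\Omega)$, and $\chi_\ell=1$ on any given compact subset of $\Omega$ for large $\ell$. We have $G\leq C/|x-a_i|$ near each pole and $G\leq C/|x|$ near infinity. It follows that $\int G|\n\chi_\ell|^2=O(1/\ell)$.

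Let $\eta\in\Cc(\Omega)$ and $t\in\R$. Taking $v=\chi_\ell+t\eta$ in \eqref{eq:G} and letting $\ell\to\infty$, we obtain from Step 1
\begin{equation}\label{eq:limit}
0\leq\pi(1-P)-\frac t2\int_\Omega\eta\,\D G+t^2Q_V(\sqrt G\,\eta).
\end{equation}
Near a pole with $n_i<0$ we have $\D G/G=(n_i^2-n_i)\rho^{-2}+O(\rho^{-1})$, which is positive for small $\rho$. So $\eta$ can be chosen with $\int_\Omega\eta\,\D G>0$. For small $t>0$, the sum of the last two terms in \eqref{eq:limit} is then negative. This forces $P<1$.
\end{pf}

The integrality of the $n_i$ enters through Lagrange's interpolation formula, a classical source of inequalities between distances in the plane.

\medskip
\begin{pfn}{Theorem \ref{t:three}}
Identify with $\C$ a plane containing the positive poles, and call these poles $z_1,\dots,z_m$. Let $b_1,\dots,b_{m-1}\in\R^3$ be the poles with negative mass, each $a_i$ being repeated $|n_i|$ times. Let $y_1,\dots,y_{m-1}\in\C$ be their orthogonal projections onto the plane.

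The polynomial $q(z)=\prod_{l=1}^{m-1}(z-y_l)$ is monic of degree $m-1$. Comparing the coefficients of $z^{m-1}$ in Lagrange's formula for $q$ at the nodes $z_1,\dots,z_m$, we get
$$
1=\sum_{j=1}^m\frac{q(z_j)}{\prod_{i\neq j}(z_j-z_i)}.
$$
Since $|z_j-y_l|\leq|z_j-b_l|$, it follows that
$$
1\leq\sum_{j=1}^m\frac{\prod_{l}|z_j-b_l|}{\prod_{i\neq j}|z_j-z_i|}=P .
$$
By Proposition \ref{p:P}, $Q_V$ is not positive semidefinite. The last assertion holds because any three points lie in a plane.
\end{pfn}

\begin{remark}\label{r:open}
The inequality $P\geq1$ may fail if the positive poles are not coplanar. Place four masses $1/4$ at the vertices of a regular tetrahedron and the mass $-3/4$ at its center. Then $P=4(3/8)^{3/2}<1$. Proposition \ref{p:P} gives only a necessary condition, so this does not show that the form is nonnegative. We do not know whether some resonant family with $m\geq4$ admits a nonnegative operator in $\R^3$.
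\end{remark}

\section{The optimal coercivity constant}\label{s:best}

\begin{pfn}{Corollary \ref{c:best}}
Lemma \ref{l:upper} gives the upper bound and settles the case $M=\infty$. If $M=0$, all masses are negative, and $\mu(V)=1$ for every configuration.

Let $0<M<\infty$. For every $M'>0$ and every configuration,
\begin{equation}\label{eq:equiv}
\mu(V)\geq1-\frac{M'}H\qquad\text{if and only if}\qquad Q_{HV/M'}\text{ is positive semidefinite}.
\end{equation}
If $M'\geq M$, the masses $H\lambda_i/M'$ satisfy \eqref{eq:cond}. If $M'>M$, their total mass is less than $H$, so they are not resonant. In that case Theorem \ref{t:main} and \eqref{eq:equiv} give a configuration with $\mu(V)\geq1-M'/H$. Letting $M'$ decrease to $M$, we find that the supremum is $1-M/H$.

Outside the exceptional case, Theorem \ref{t:main} also applies with $M'=M$. It provides a collinear configuration with $\mu(V)=1-M/H$. In the exceptional case, Theorem \ref{t:three} and \eqref{eq:equiv} show that $\mu(V)<1-M/H$ whenever the positive poles lie in a plane.
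\end{pfn}

\end{document}
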